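# Rydberg atom parity gate with near-minimal decay error for any number of controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Rydberg atom parity gate (RPG) flips a target qubit when its $n$ control qubits have odd parity. We determine how small its decay error can be for a given control-target interaction $V$ and Rydberg decay rate $\Gamma$. First, we construct an RPG from square and hyperbolic-secant pulses that is exact for every $n$ at finite $V$. We then prove a lower bound on the decay error that holds for arbitrary single-atom driving. The minimum error is $\eta_n\Gamma/V$ with $n+\ln n+1.69\le\eta_n\le n+\ln n+2.72$. For strong driving, our gate is within 5% of the minimum for every $n\ge2$, and within 2% for three qubits. With the Cs parameters of a recent dark-state RPG of fidelity 99.35%, and direct Rydberg excitation of all atoms, it has a fidelity above 99.95% in 11.5 ns.

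## I. INTRODUCTION

Rydberg interactions allow entangling gates based on dynamical phases and blockade [1], dark states [2], detuned Rabi cycles [3,4] and time-optimal pulses [5]. Because one atom can interact with several neighbours at once, they also allow the parity of several qubits to be processed in one step. Proposals include parity meters [6], parity-controlled gates [7] and numerically optimized multi-qubit gates [8,9]. Rej, Ray and Deb [10] recently proposed a three-qubit RPG based on dark state resonances, with a simulated fidelity of 99.35% in 0.27 μs. Wang *et al.* [11] measured four-qubit parities with the detuned $2\pi$ pulse of Refs. [3,4].

Once technical errors are removed, Rydberg decay remains. For two atoms, Wesenberg *et al.* [12] showed that it causes an error of at least order $\Gamma/V$. Doultsinos, Delakouras and Petrosyan [13] proved that the average error of a controlled-Z (CZ) gate is at least $(1+\pi/2)\Gamma/V$. Related two-atom bounds are known for Förster interactions [14] and for perfect blockade with a global drive [15]. We know of no such limit for a parity gate. The best analytic parity gates known to us apply a two-atom protocol to all controls at once. In units of $\Gamma/V$, their errors are $(n+1)\pi/2$ for the interaction gate [1] and $3\pi n/8+\pi$ for the detuned $2\pi$ pulse [4,11].

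In this paper, we give an RPG that improves on both for every $n\ge2$, and we prove that it is nearly optimal. The target is excited by a $\pi$ pulse, the controls receive one common shaped pulse, and the target is returned. The central part of the shaped pulse is the hyperbolic secant of Rosen and Zener [16], whose use for phase gates is known from quantum dots [17]. We truncate it and add end segments so that the gate is exact in finite time.

Writing the smallest possible decay error as $\eta_n\Gamma/V$, our main result is that, for all $n\ge2$,

$$L_n\le\eta_n\le U_n, \tag{1}$$

$$L_n=\sqrt{n^2-1}+\operatorname{arccosh}n+(n+1)\arcsin\frac1n,$$

$$U_n=n+\frac{3\pi}{2}-2+\sqrt{\frac{n-2}{n+2}}\,\operatorname{arccosh}\frac n2 .$$

The two bounds differ by less than 1.02, so they fix both leading terms of $\eta_n=n+\ln n+O(1)$. All numbers below come from closed formulas; no simulation is used.

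Section II describes the gate. Section III gives its decay error, the proof of the lower bound, the fidelity, the blockade error and applications. Section IV concludes.

## II. $(n+1)$-QUBIT RPG

Consider $n$ control atoms, with qubit states $|0\rangle,|1\rangle$ and Rydberg state $|r\rangle$, around a target atom with qubit states $|A\rangle,|B\rangle$ and Rydberg state $|R\rangle$. Let $N_j$ and $N_t$ be the Rydberg projectors. With $\hbar=1$ and $V>0$,

$$\mathcal H=VN_t\sum_{j=1}^nN_j+\mathcal H_t(t)+\sum_{j=1}^n\mathcal H_j(t), \tag{2}$$

where $\mathcal H_t$ and $\mathcal H_j$ act on single atoms. As in Ref. [10], Eq. (2) omits the interaction between controls. We restore it for three qubits in Sec. III B.

Let $|\pm\rangle=(|A\rangle\pm|B\rangle)/\sqrt2$. The protocol has three steps.

1. A $\pi$ pulse of Rabi frequency $\Omega_t$ takes the target from $|-\rangle$ to $|R\rangle$.
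2. All controls are driven on $|1\rangle\leftrightarrow|r\rangle$ with a real Rabi frequency $\Omega(t)$ and detuning $V/2$.
3. A $\pi$ pulse of opposite phase returns the target to $|-\rangle$.

The controls are in their ground states during steps 1 and 3, so these steps are exact. In step 2, each control evolves independently under

$$\mathcal H_\pm=\frac{\Omega(t)}2\big(|1\rangle\langle r|+|r\rangle\langle1|\big)\pm\frac V2|r\rangle\langle r|,$$

with the upper sign when the target is in $|R\rangle$. For the state $g|1\rangle-ih|r\rangle$, the upper sign gives

$$\dot g=-\frac\Omega2h,\qquad \dot h=\frac\Omega2g-\frac{iV}2h. \tag{3}$$

The lower sign gives the complex conjugate solution.

We choose $\Omega(t)$ symmetric about its centre $t=0$. Its first half is a square pulse, a dark interval and half of a truncated secant.

The square pulse has amplitude $\Omega_1$ and duration $t_1\le\pi/V$. Put $W=(\Omega_1^2+V^2/4)^{1/2}$ and $\theta=Wt_1/2\le\pi/2$. The dark interval lasts $t_w=\pi/(2V)-t_1/2$. Starting from $|1\rangle$, Eq. (3) then gives

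$$(g,h)=e^{-i\pi/4}\big(g_1+ig_2,\ \sqrt m\big), \tag{4}$$

$$g_1+ig_2=e^{i(\pi-Vt_1)/4}\Big(\cos\theta+\frac{iV}{2W}\sin\theta\Big),\qquad m=\frac{\Omega_1^2}{W^2}\sin^2\theta .$$

Here $g_1$ and $g_2$ are real, and $g_2>0$. We allow any $(\Omega_1,t_1)$ for which $g_1\ge0$.

For the secant, define

$$C=\sqrt{1-g_2^2},\qquad \kappa=\frac{g_2}C,\qquad \beta=\frac V{2\kappa},\qquad \tanh\beta t_2=\frac{g_1}C,$$

and apply $\Omega(t)=2\beta\operatorname{sech}\beta t$ for $|t|\le t_2$. Substitution shows that

$$(g,h)=e^{-i\pi/4}\,C\,\big(i\kappa-\tanh\beta t,\ \operatorname{sech}\beta t\big) \tag{5}$$

solves Eq. (3) and equals Eq. (4) at $t=-t_2$.

The matrix $\mathcal H_+$ is real, symmetric and even in $t$. The propagator of the second half is therefore the transpose of that of the first half, and the amplitude to return to $|1\rangle$ is

$$g(0)^2-h(0)^2=iC^2(1+\kappa^2)=i .$$

Thus a control in $|1\rangle$ returns completely. Its phase is $+i$ if the target started in $|-\rangle$, and $-i$ if it started in $|+\rangle$. A control in $|0\rangle$ is untouched. After the phase gate $\mathrm{diag}(1,i)$ on each control, an input with $k$ controls in $|1\rangle$ gives $|+\rangle\to|+\rangle$ and $|-\rangle\to(-1)^k|-\rangle$.

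*Case-I (even parity):* Both $|+\rangle$ and $|-\rangle$ are unchanged, so $|A\rangle\to|A\rangle$ and $|B\rangle\to|B\rangle$.

*Case-II (odd parity):* Only $|-\rangle$ changes sign, so $|A\rangle\leftrightarrow|B\rangle$.

The sequence is therefore an exact RPG for every $n$.

## III. RESULTS AND DISCUSSIONS

To first order in $\Gamma$, the probability of a decay during the gate is $\Gamma T_R$, where

$$T_R=\int dt\,\Big\langle N_t+\sum_jN_j\Big\rangle$$

is averaged over all inputs. We call $\Gamma T_R$ the decay error. It equals the average infidelity when decay leaves the qubit space, and bounds it otherwise. We define $\eta_n$ as the infimum of $VT_R$ over all exact RPGs generated by Eq. (2).

Step 2 of our gate lasts $T=\pi/V+t_1+2t_2$. Integrating $|h|^2$ over its segments, a control in $|1\rangle$ spends the time

$$I=\frac{\Omega_1^2}{W^2}\Big(t_1-\frac{\sin Wt_1}{W}\Big)+2mt_w+\frac{4g_1g_2}V \tag{6}$$

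in $|r\rangle$. Each atom is excited for half of the inputs, so

$$T_R=\frac{nI}2+\frac T2+\frac{\pi}{2\Omega_t}. \tag{7}$$

Now let $\Omega_1,\Omega_t\to\infty$ at fixed $m<1$. Then $g_1=g_2=\sqrt{(1-m)/2}$ and $\tanh\beta t_2=\kappa$, and Eq. (7) becomes

$$VT_R=n\Big[1+\Big(\frac\pi2-1\Big)m\Big]+\frac\pi2+\sqrt{\frac{1-m}{1+m}}\operatorname{arccosh}\frac1m . \tag{8}$$

Taking $m\to2/n$ proves $\eta_n\le U_n$. For $n=2$, the choice $m=0.9$ gives the slightly better value 4.706.

Both earlier gates belong to this family. The limit $m\to1$ is the interaction gate [1]. The choice $W=V$, $t_1=\pi/V$ is the detuned $2\pi$ pulse [4,11].

### A. Lower bound on the decay error

We now allow arbitrary single-atom Hamiltonians in Eq. (2), any duration, and any number of additional levels or local ancillas. The projectors $N_j,N_t$ may have any rank. The dark-state scheme [10] is of this form.

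**Theorem.** For $n\ge2$, every evolution under Eq. (2) that implements the RPG, up to single-atom unitaries, has $VT_R\ge L_n$.

As in Refs. [12,13], we bound the Rydberg population needed per unit of progress and then integrate. Those works measure progress by the entanglement of one state. We instead use a two-copy local invariant of four states, in the spirit of Ref. [18], which records the conditional phase.

Call one control $\mathsf C$ and all remaining atoms $\mathsf E$, and fix the inputs of the other controls. Let $\psi_{ab}(t)$ evolve from the control input $a=0,1$ and the target input $b=0,1$, where $b$ labels $|+\rangle,|-\rangle$. On two copies of each subsystem, define

$$\Psi=\psi_{00}^{\mathsf C_0\mathsf E_0}\otimes\psi_{11}^{\mathsf C_1\mathsf E_1},\qquad \Phi=\psi_{01}^{\mathsf C_0\mathsf E_1}\otimes\psi_{10}^{\mathsf C_1\mathsf E_0}.$$

Initially $\Psi=\Phi$, and after the gate $\Psi=-\Phi$.

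Let $u_a$ be the Rydberg projector of $\mathsf C_a$, and $v_b$ that of the target in $\mathsf E_b$. All terms internal to $\mathsf C$ or $\mathsf E$ act identically on $\Psi$ and $\Phi$. The remaining interaction is $V(u_0v_0+u_1v_1)$ for $\Psi$ and $V(u_0v_1+u_1v_0)$ for $\Phi$. Hence $x=\operatorname{Re}\langle\Phi|\Psi\rangle$ runs from $1$ to $-1$, with

$$\dot x=V\zeta,\qquad \zeta=\operatorname{Im}\langle\Phi|D|\Psi\rangle,\qquad D=(u_0-u_1)(v_0-v_1). \tag{9}$$

Write $\xi=|x|$ and $\delta=1-\xi$. Let $P$ and $Q$ be half the sum, over the four states $\psi_{ab}$, of the Rydberg populations of the control and of the target, respectively.

**Lemma.** For any four unit vectors $\psi_{ab}$, if $0<\epsilon\le1/2$ and $\epsilon\le\xi<1$, then

$$P+\epsilon Q\ge f|\zeta|,\qquad f^2=1+\frac{2\epsilon}\delta . \tag{10}$$

By the symmetry of the definitions, the same holds with $P$ and $Q$ exchanged.

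*Proof. Step 1: reduction to amplitudes.* Let $A_{ab}(u,v)$ be the norm of the component of $\psi_{ab}$ with control excitation $u$ and target excitation $v$. In the joint eigenspace $c=(u_0,u_1,v_0,v_1)$, the components of $\Psi$ and $\Phi$ have norms

$$\Psi_c=A_{00}(u_0,v_0)A_{11}(u_1,v_1),\qquad \Phi_c=A_{01}(u_0,v_1)A_{10}(u_1,v_0).$$

For any $\nu\ge0$, put $\omega_c=(\nu^2+f^2D_c^2)^{1/2}$. Then

$$\nu\xi+f|\zeta|\le\sum_c\omega_c\Psi_c\Phi_c,$$

$$\nu\xi+P+\epsilon Q=\frac12\sum_c\big[\nu\xi+u_0+u_1+\epsilon(v_0+v_1)\big](\Psi_c^2+\Phi_c^2).$$

It therefore suffices to find one $\nu$ such that, in each of the four sectors $(u_0,u_1)$,

$$\sum_{v_0,v_1}\omega_c\Psi_c\Phi_c\le\frac12\sum_{v_0,v_1}\big[S+\epsilon(v_0+v_1)\big](\Psi_c^2+\Phi_c^2), \tag{11}$$

where $S=\nu\xi+u_0+u_1$.

*Step 2: a sufficient condition.* Consider a sector with $S>0$ in which $u_a=0$ for some $a$. For this $a$, write $A_{ab}(0,\cdot)$ as a multiple of a nonnegative unit vector $\chi_b$, chosen arbitrarily if $A_{ab}(0,\cdot)$ vanishes. Put $q_b=\chi_b(1)^2$. One of $\Psi_c,\Phi_c$ then has the form $\chi_0(v_0)\gamma_1(v_1)$, and the other has the form $\gamma_0(v_0)\chi_1(v_1)$.

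Let $\mathbb E$ average over independent bits $v_0,v_1$ with means $q_0,q_1$. Define

$$w=v_0\oplus v_1,\qquad y_a=\mathbb E\,w,$$

$$K_0=S+\epsilon(v_0+q_1),\qquad K_1=S+\epsilon(q_0+v_1).$$

The right side of Eq. (11) is $\frac12\big(\sum_{v_0}K_0\gamma_0^2+\sum_{v_1}K_1\gamma_1^2\big)$. By the Cauchy–Schwarz inequality, Eq. (11) holds if

$$\mathbb E\frac{\omega_c^2}{K_0K_1}\le1 . \tag{12}$$

To bound this average, introduce the harmonic mean $H(S,y)$ by

$$\frac1H=\frac{1-y}S+\frac y{S+\epsilon}=\frac{1-\rho y}S,\qquad \rho=\frac\epsilon{S+\epsilon}.$$

With $H=H(S,y_a)$, we claim that

$$\mathbb E\frac1{K_0K_1}\le\frac1{H^2},\qquad\text{and, for }S\ge1,\qquad \mathbb E\frac w{K_0K_1}\le\frac{y_a}{(S+\epsilon)H}. \tag{13}$$

Since $w\le v_0+v_1$, we have $K_b\ge\mathbb E[S+\epsilon w\,|\,v_b]$. Jensen's inequality gives $\mathbb E(1/K_b)\le1/H$, and independence gives the first claim.

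For the second claim, the outcome $(v_0,v_1)=(0,1)$ has probability $\alpha=q_1(1-q_0)$. For this outcome, $K_1=(S+\epsilon)(1+\rho q_0)$, and convexity gives $1/K_0\le(1-\rho q_1)/S$. Using $y_a=q_0+q_1-2q_0q_1$,

$$\alpha\Big[\frac{1-\rho q_1}{1+\rho q_0}-(1-\rho y_a)\Big]=\rho q_0q_1\frac{\rho y_a(1-q_0)-2\alpha}{1+\rho q_0}\le\rho q_0q_1\Big[\rho y_a-\frac{2\alpha}{1+\rho}\Big].$$

The outcome $(1,0)$ gives the mirror expression, with probability $y_a-\alpha$. The two bounds add up to $2\rho q_0q_1y_a[\rho-1/(1+\rho)]$, which is not positive because $\rho\le1/3$. This proves Eq. (13).

*Step 3: choice of $\nu$.* Let $y=\max(y_0,y_1)$. Take

$$\nu=0\quad\text{if }y\le\delta,\qquad\qquad \nu=\frac{\epsilon(y-\delta)}{\xi\delta}\quad\text{if }y>\delta .$$

In the sector $(1,1)$ we have $\omega_c=\nu$. Since $\nu\delta\le\epsilon$, also $\nu\le S$, and Eq. (11) holds.

In the sector $(0,0)$ we again have $\omega_c=\nu$, and Eq. (11) is trivial if $\nu=0$. Otherwise, use the $a$ for which $y_a=y$. Substitution gives $H(\nu\xi,y)=\nu$, so Eq. (12) follows from Eq. (13).

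In the two sectors with $u_0\ne u_1$, we have $S=1+\nu\xi$ and $\omega_c^2=\nu^2+f^2w$. By Eq. (13), it suffices to show that, for $0\le y'\le y$,

$$\varphi(y')=(S+\epsilon)\Big(H-\frac{\nu^2}H\Big)-f^2y'\ge0,\qquad H=H(S,y').$$

If $\nu=0$, then $H\ge1$ and $y'\le\delta$. Hence $\varphi\ge1+\epsilon-f^2\delta=\xi-\epsilon\ge0$.

If $\nu>0$, put

$$Z=S+\epsilon=1+\frac{\epsilon y}\delta=1+\nu+\frac{\epsilon(1-y)}\xi .$$

We have $\partial H/\partial S=H^2[(1-y)/S^2+y/(S+\epsilon)^2]\ge1$, so $H(S,y)\ge1+H(\nu\xi,y)=1+\nu$. Therefore

$$\varphi(y)\ge Z\,\frac{1+2\nu}{1+\nu}-f^2y\ge1+2\nu+\frac{\epsilon(1-y)}\xi-f^2y=(1-y)\Big(1-\frac\epsilon\xi\Big)\ge0 .$$

Finally, $\varphi$ is decreasing. Its derivative is $\epsilon(H^2+\nu^2)/S-f^2$. From $H\le Z$ and $\nu\le Z-1$ we get $H^2+\nu^2\le Z(2Z-1)\le Zf^2$. Since $Z/S\le1+\epsilon$, the derivative is at most $[\epsilon(1+\epsilon)-1]f^2<0$. ∎

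*Proof of the theorem.* Set $\epsilon=1/n$. The lemma covers $\xi\ge\epsilon$. For $0<\xi<\epsilon$, write

$$P+\epsilon Q=\frac{1-\epsilon\xi}{1-\xi^2}\,(P+\xi Q)+\frac{\epsilon-\xi}{1-\xi^2}\,(Q+\xi P),$$

and apply the lemma to both brackets with $\xi$ in place of $\epsilon$. Together, the two ranges give $P+\epsilon Q\ge G(\xi)|\dot x|/V$, where

$$G(\xi)=\begin{cases}(1+\epsilon)/\sqrt{1-\xi^2},&0<\xi<\epsilon,\\[2pt] \sqrt{1+2\epsilon/(1-\xi)},&\epsilon\le\xi<1 .\end{cases}$$

Since $x$ passes through every value in $(-1,1)$,

$$\int\frac{P+\epsilon Q}2\,dt\ge\frac1V\int_0^1G(\xi)\,d\xi=\frac{L_n}{nV}.$$

Averaged over the inputs of the other controls, the left side is $\int\langle N_j+N_t/n\rangle\,dt$. Summing over the $n$ controls gives $VT_R\ge L_n$. ∎

To compare the bounds, put $Y=n+\sqrt{n^2-1}\ge2n-1$. Then $\sqrt{n^2-1}=n-1/Y$, $\operatorname{arccosh}n\ge\ln2n-1/Y^2$, and $1/Y+1/Y^2\le1/n$. With $\arcsin(1/n)\ge1/n$ and $\operatorname{arccosh}(n/2)\le\ln n$, this gives

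$$n+\ln n+1+\ln2\ \le\ \eta_n\ \le\ n+\ln n+\frac{3\pi}2-2 . \tag{14}$$

The gap is below 1.02, which is less than 5% for $n\ge16$. For $2\le n\le15$, direct evaluation gives $U_n/L_n<1.042$. The same two checks show that Eq. (8) improves on both earlier gates for every $n\ge2$. Table I lists some values.

**Table I.** Decay error in units of $\Gamma/V$ for strong driving. Our gate uses $m=0.9$ for $n=2$ and $m=2/n$ otherwise.

| $n$ | Lower bound $L_n$ | This work | Detuned $2\pi$ [4,11] | Interaction gate [1] | Bound for $n$ CZ gates [13] |
|---|---|---|---|---|---|
| 2 | 4.619 | 4.706 | 5.498 | 4.712 | 5.142 |
| 3 | 5.950 | 6.143 | 6.676 | 6.283 | 7.712 |
| 4 | 7.199 | 7.473 | 7.854 | 7.854 | 10.283 |
| 6 | 9.566 | 9.959 | 10.210 | 10.996 | 15.425 |
| 8 | 11.833 | 12.311 | 12.566 | 14.137 | 20.566 |
| 20 | 24.713 | 25.420 | 26.704 | 32.987 | 51.416 |
| 100 | 106.303 | 107.227 | 120.951 | 158.650 | 257.080 |

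For $n=2$ the gain over the interaction gate is very small, and the theorem shows that no large gain is possible. For large $n$, the error per control falls from $3\pi/8$ to the optimal value 1.

### B. Fidelity

We take the three-qubit setting of Ref. [10]. The atoms are $^{133}$Cs in $126S_{1/2}$, with lifetime 540 μs, and the ground-Rydberg Rabi frequency is at most $2\pi\times270$ MHz. We drive all three atoms directly, as that work drives its controls.

Choose $V/2\pi=100$ MHz, $\Omega_t/2\pi=270$ MHz, $W=2V$ and $t_1=\pi/(3V)$. Equation (4) gives $g_1=3\sqrt3/16$, $g_2=7/16$ and $m=45/64$. The square pulse has a Rabi frequency of $2\pi\times194$ MHz, and the secant peaks at $2\pi\times206$ MHz. Equations (6) and (7) give

$$VI=2.617,\qquad VT=4.925,\qquad VT_R=5.661 .$$

The gate lasts $T_g=T+2\pi/\Omega_t=11.5$ ns, and its decay error is $1.7\times10^{-5}$.

In the linear geometry, the van der Waals interaction adds a term $(V/64)N_1N_2$. It affects only the quarter of the basis inputs in which both controls are in $|1\rangle$. For these inputs the unperturbed state has $\|N_1N_2\psi\|=|h|^2$. By Duhamel's formula, the final state changes in norm by at most $VI/64<0.041$. Decay changes the no-jump evolution by at most a further $3\Gamma T_g/2<3.3\times10^{-5}$.

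Let $M$ be the no-jump propagator on the qubit space and $\mathcal O$ the ideal gate. The average fidelity [19] is at least $|\operatorname{Tr}\mathcal O^\dagger M/8|^2$, so

$$\bar F\ge\Big(1-\frac14\cdot\frac{0.041^2}2-3.3\times10^{-5}\Big)^2>99.95\% .$$

This should be compared with 99.35% in 0.27 μs [10], obtained without the control-control term. Part of the difference comes from not using the short-lived intermediate level of the dark-state scheme, an advantage shared by any directly driven gate. Table I is the comparison at equal resources.

### C. Blockade error

Our gate has no blockade error, because double excitation is included exactly. The example above works with $V/2\pi=100$ MHz, whereas the condition for 99% fidelity in Ref. [10] corresponds to about 560 MHz at the same laser settings.

In exchange, $V$ must be calibrated. An offset $\Delta V$ shifts the conditional phase of each control by $I\,\Delta V$ to first order, and we claim no protection against atomic motion. The optimum in Eq. (1) concerns a fixed interaction strength, as in long-range or dual-species gates. If the Rabi frequency is the limiting resource and $V$ can be raised freely, other pulses may do better.

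### D. Applications

One RPG implements the Deutsch–Jozsa oracle for the parity of $n$ bits, or a weight-$n$ stabilizer readout. Two RPGs around a rotation of the target implement $\exp(-i\phi Z_1\cdots Z_n)$ in digital quantum simulation.

Building the RPG from control-target CZ gates takes at least $n$ of them, and each has a decay error of at least $(1+\pi/2)\Gamma/V$ [13]. Since $U_n<(1+\pi/2)n$ for all $n\ge2$, the one-step gate has a smaller decay error than every such circuit, however its CZ pulses are shaped. For large $n$ the advantage is at least a factor of 2.57. Reference [10] observed an advantage of this kind numerically for one particular CNOT scheme.

## IV. CONCLUSIONS

We have constructed an exact RPG for any number of controls and determined the minimum decay error of such a gate to be $[n+\ln n+O(1)]\Gamma/V$. Our pulses approach this minimum to within 5% for all $n\ge2$. For three qubits the minimum lies between $4.619\,\Gamma/V$ and $4.706\,\Gamma/V$.

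The lower bound applies to exact unitary gates generated by Eq. (2). It does not cover exchange interactions, heralded schemes, or protocols that exploit the interaction between controls. That interaction must also be suppressed, for example by using two species, before the large-$n$ gate can be realized. The exact value of $\eta_n$ within the window (1) remains open.
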